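\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\e{{\rm e}}
\newcommand\dd{{\rm d}}
\newcommand\ddt{\frac{\dd}{\dd t}}
\newcommand\de{\partial}
\newcommand\TT{\mathbb T}
\newcommand\RR{\mathbb R}
\newcommand\DD{\mathbb D}
\newcommand\PP{\mathbb P}
\newcommand\bk{\mathbf k}
\newcommand\bp{\mathbf p}
\newcommand\bn{\mathbf n}
\newcommand\sfE{\mathsf E}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cJ{\mathcal J}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\cX{\mathcal X}
\newcommand\FL{{\mathcal F L^1}}
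\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A $\nu^{2/3}$ threshold for $3d$ stratified Couette flow]{A $\nu^{2/3}$ stability threshold for three-dimensional stratified Couette flow via transversality and mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stably stratified Couette flow in the $3d$ Boussinesq equations on $\TT\times\RR\times\TT$ with viscosity $\nu$. For Richardson numbers above $\frac14$ we prove that Sobolev perturbations of size $c\nu^{2/3}$ are global, and that they undergo enhanced dissipation and inviscid damping at the linear rates. The best exponent known before was $\frac{11}{12}$. The data need not be localized or have zero mean. The theorem also holds on $\TT\times\RR^2$, and it gives an exponent below $1$ for every positive Richardson number. The main new ingredient is that resonant internal waves cannot all travel at the same speed.
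\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
We consider the Boussinesq system
\[
\de_t \mathsf v+\mathsf v\cdot\nabla \mathsf v+\nabla \mathsf p=\nu\Delta \mathsf v+\mathfrak g\vartheta e_2,\qquad \nabla\cdot \mathsf v=0,\qquad \de_t\vartheta+\mathsf v\cdot\nabla\vartheta=\nu\Delta\vartheta
\]
for a velocity $\mathsf v$ and a temperature $\vartheta$. Here $\mathfrak g>0$ is gravity, and $0<\nu\le1$ is both the viscosity and the thermal diffusivity. The domain is $(x,y,z)\in\TT\times\RR\times\DD$. Our main interest is in $\DD=\TT$, where dispersion is weakest, but we allow $\DD=\RR$ as well.

For $\alpha>0$, the stably stratified Couette flow $\mathsf v^s=(y,0,0)$, $\vartheta^s=1+\alpha y$ is a steady state. With $\mathsf v=\mathsf v^s+u$, $\vartheta=\vartheta^s-\sqrt{\alpha/\mathfrak g}\,\theta$ and $\beta=\sqrt{\alpha\mathfrak g}$, the perturbation $w=(u,\theta)$ solves
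\begin{equation}\label{eq:main}
\begin{cases}
\de_tu+y\de_xu+u^2e_1+u\cdot\nabla u+\nabla p=\nu\Delta u-\beta\theta e_2,\qquad \nabla\cdot u=0,\\
\de_t\theta+y\de_x\theta-\beta u^2+u\cdot\nabla\theta=\nu\Delta\theta .
\end{cases}
\end{equation}
The Richardson number is $\beta^2$. We write $\varphi_0$ for the average of $\varphi$ in $x$ (the \emph{zero mode}) and $\varphi_{\neq}=\varphi-\varphi_0$. If $\DD=\TT$, then $\widetilde\varphi_0$ denotes $\varphi_0$ minus its average in $z$.

How large may $w(0)$ be, in terms of $\nu$, if the flow is to stay close to the steady state? For $\DD=\TT$, Coti Zelati, Del Zotto and Widmayer \cite{CZDZW} proved that size $\nu^{11/12}$ suffices when $\beta>\frac12$, and size $\nu^{8/9}$ when $\beta\gtrsim\nu^{-1/2}$. We lower both exponents to $\frac23$.

\begin{theorem}[Transition threshold]\label{thm:main}
Let $\DD\in\{\TT,\RR\}$. Fix $\beta_0>0$ with $\beta_0\ne\frac12$, and set
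\[
\mu:=0\quad\text{if }\beta_0>\tfrac12,\qquad \mu:=\sqrt{\tfrac14-\beta_0^2}\quad\text{if }\beta_0<\tfrac12 .
\]
There are $c_0,C>0$, depending only on $\beta_0$, with the following property. If $\beta\ge\beta_0$, $0<\nu\le1$, $\nabla\cdot u(0)=0$ and
\begin{equation}\label{eq:small}
\eps:=\|w(0)\|_{H^8}\le c_0\,\nu^{\frac23(1+\mu)},
\end{equation}
then \eqref{eq:main} has a unique global solution $w\in C([0,\infty);H^8)$, and for all $t\geq0$
\begin{equation}\label{eq:close}
\|w(t)\|_{L^2\cap L^\infty}+\nu^{\frac13}\|\nabla w(t)\|_{L^\infty}\le C\eps .
\end{equation}
The nonzero modes satisfy
\begin{equation}\label{eq:damping}
\|u^1_{\neq}(t)\|_{L^2}+\jb t^{\frac32-\mu}\|u^2_{\neq}(t)\|_{L^2}+\|u^3_{\neq}(t)\|_{L^2}+\jb t^{\frac12-\mu}\|\theta_{\neq}(t)\|_{L^2}\le C\eps\,\e^{-\nu^{1/3}t}.
\end{equation}
The zero modes $Z:=(u^2_0,u^3_0,\theta_0)$ and $u_0^1$ satisfy
\begin{equation}\label{eq:zero}
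\|Z\|_{L^\infty_tH^5}+\nu^{\frac12}\|\nabla Z\|_{L^2_tH^5}\le C\eps,\qquad \|u^1_0\|_{L^\infty_tH^j}\le C\nu^{-\frac j6}\eps\quad(0\le j\le5).
\end{equation}
If $\DD=\TT$ and in addition $Z(0)\in W^{4,1}$, then
\begin{equation}\label{eq:disp}
\|\widetilde Z(t)\|_{L^\infty}\le C\beta^{-\frac13}\big(t^{-\frac13}\e^{-\nu t}\|Z(0)\|_{W^{4,1}}+\nu^{-\frac23}\eps^2\big).
\end{equation}
\end{theorem}

\begin{remark}
We compare the theorem with what is known, and note its limits.
\begin{itemize}
\item[$-$] Theorem 1 of \cite{CZDZW} assumes that the data are small in $H^7\cap W^{11,1}$, which embeds in $H^8$, and that their $(x,z)$-averages vanish. Its conclusions are damping and dispersive bounds of the form \eqref{eq:damping} and \eqref{eq:disp}. For $\beta\geq\beta_0>\frac12$ we obtain these at size $\nu^{2/3}$. We need no condition on the averages, and integrability is used only for \eqref{eq:disp}.
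\item[$-$] For $\DD=\TT$ and $\beta\le\frac12$ we know of no earlier nonlinear result. Our exponent is below $1$ for every $\beta>0$. For $\beta=\frac12$ every exponent above $\frac23$ is admissible, by taking $\beta_0$ slightly below $\frac12$.
\item[$-$] For $\DD=\RR$, Chen and Zhang \cite{CZ26} reach the size $\nu^{2/3}|\log\nu|^{-2-a}$, $a>0$, for data with localized zero mode, with weaker damping than \eqref{eq:damping}. They obtain the linear damping rates at size $\nu^{3/4+\delta}$ and ask whether $\nu^{2/3+\delta}$ is enough. Theorem \ref{thm:main} answers this positively when viscosity and diffusivity are equal, and it removes the logarithm and the localization. On the other hand, \cite{CZ26} allows unequal diffusivities and less regularity, and for $\beta\le\frac12$ its threshold on that domain is better than ours.
\item[$-$] Some loss in the Sobolev norms of $u^1_0$ is unavoidable for general data. On $\TT\times\RR\times\TT$ there are solutions $u=(V(t,y,z),0,a(t,y))$, $\theta=0$, in which $V$ is a passive scalar in the shear $a$. When $\eps\gg\nu$, its gradient is amplified by an arbitrarily large factor on the time scale $\eps^{-1}$. Under its stronger hypotheses, \cite{CZDZW} excludes such growth.
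\item[$-$] We do not claim that the exponent $\frac23$ is optimal.
\end{itemize}
\end{remark}

\subsubsection*{Context}
\emph{Homogeneous fluids.} For $3d$ Couette flow in the Navier--Stokes equations, Sobolev stability was proved at size $\nu^{3/2}$ in \cite{BGM17} and at size $\nu$ in \cite{WZ21}. The lift-up effect amplifies $u^1_0$ by $\nu^{-1}$, so it prevents a bound like \eqref{eq:close}.

\emph{Stratified and rotating fluids.} In $2d$, the linear decay rates, including the correction $\mu$ below the Miles--Howard value $\beta^2=\frac14$, are found in \cite{YL18}; see also \cite{BCZD22}. For $\beta^2>\frac14$, the nonlinear $2d$ exponents $\frac12$ and $\frac13$ were obtained in \cite{ZZ23} and \cite{RW25}. In $3d$, stratification suppresses lift-up \cite{CZDZ23}, and \cite{CZDZW} combined this with dispersive decay to get below the exponent $1$. For $\DD=\TT$ we know of no later deterministic improvement, although a suitable transport noise gives size $\nu^{5/6}$ with high probability \cite{Z26}. For Couette flow with rotation, the exponent $\frac89$ of \cite{CZDZW25} was lowered in \cite{LSWWZ25} by Strichartz estimates, to $\frac56$ for $\DD=\TT$ and to any number above $\frac23$ for $\DD=\RR$. The work \cite{CZ26} builds on that method.

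\emph{Normal forms.} We use no amplitude decay in the stability proof. Instead we correct the energy by a cubic term, following the normal form and modified energy methods \cite{S85,HITW15}. Since resonances are present, the correction removes the cubic terms only in part, as in \cite{IP19}. The interplay of resonance and group velocity is the theme of the space-time resonance method \cite{GMS09}, which was applied to inviscid internal waves on $\RR^2$ in \cite{JW24}.

\subsubsection*{About the proof of Theorem \ref{thm:main}}
There are three ingredients.
\begin{enumerate}
\item (Nonzero modes) A mode of high frequency is strongly amplified near its critical time, but only briefly. We therefore measure the top derivatives in $L^1$ in time, frequency by frequency, in norms of Chemin--Lerner type \cite{CL95}. Duhamel's formula then closes at size $\nu^{2/3}$ with no logarithmic loss. One integration by parts in time gives the linear damping rates.
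\item (Zero modes) The unknown $Z$ solves a forced $2d$ Boussinesq system, with dispersion relation $\omega=l/|(\eta,l)|$. The identity $\eta\de_\eta\omega=\omega^3-\omega$ shows that the three waves of a resonant triad never share the same vertical group velocity. This gives a modified energy that controls $Z$ at size $\nu^{2/3}$, mean flows included.
\item (The component $u^1_0$) Up to $\theta_0/\beta$, this is a passive scalar, and we let it develop frequencies up to $\nu^{-1/6}$. That does not happen before time $\nu^{-1/2}$, when the nonzero modes are already smaller than any power of $\nu$. From then on it suffices to propagate their decay at low regularity. A splitting of time was used for $2d$ Couette flow in \cite{WZ23}.
\end{enumerate}

\subsection{Structure of the equations and choice of unknowns}
Let $W=(U,\Theta)$ be given by $W(t,x,y,z)=w(t,x+ty,y,z)$, and let $\nabla_L=(\de_x,\de_y-t\de_x,\de_z)$. For a frequency $\bk=(k,\eta,l)$ put
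\[
\xi_t=\eta-kt,\qquad \bk_t=(k,\xi_t,l),\qquad \rho_t=|\bk_t|,\qquad h=|(k,l)|.
\]
Let $\PP_t$ act as the orthogonal projection onto $\bk_t^\perp$ on the first three components, and as the identity on the fourth. Eliminating the pressure from \eqref{eq:main} gives $\bk_t\cdot\widehat U=0$ and
\begin{equation}\label{eq:W}
\de_t\widehat W=(L_t-\nu\rho_t^2)\widehat W-\PP_t\widehat{\cN},\qquad \cN=U\cdot\nabla_LW=\nabla_L\cdot(U\otimes W),
\end{equation}
where
\[
L_t\widehat W=\Big(\Big(\frac{2k\bk_t}{\rho_t^2}-e_1\Big)\widehat U^2-\beta\Big(e_2-\frac{\xi_t\bk_t}{\rho_t^2}\Big)\widehat\Theta,\ \ \beta\widehat U^2\Big).
\]
We denote by $S(t,s)$ the propagator of the linear part at frequency $\bk$, acting on vectors with $\bk_s\cdot\widehat U=0$.

For $k\neq0$ we use the classical splitting into waves and potential vorticity, which appears in this form in \cite{Z26}. The vectors $\bn_t=(-k\xi_t,h^2,-l\xi_t)/(h\rho_t)$ and $(l,0,-k)/h$ are an orthonormal basis of $\bk_t^\perp$. Define $\Pi_t(a,a')=(\bn_t\cdot a,a')$ for $(a,a')\in\mathbb C^3\times\mathbb C$, and
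\[
Y=(b,\widehat\Theta):=\Pi_t\widehat W,\qquad q:=h^{-1}\big(l\widehat U^1-k\widehat U^3+\beta^{-1}l\widehat\Theta\big).
\]
Then $\widehat U^2=(h/\rho_t)b$, and $|\widehat W|\approx|Y|+|q|$ uniformly in $\beta\ge\beta_0$. From \eqref{eq:W},
\begin{equation}\label{eq:Y}
\de_tY=(B_t-\nu\rho_t^2)Y-\Pi_t\widehat\cN,\qquad B_t=\begin{pmatrix}-\dot\rho_t/\rho_t&-\beta h/\rho_t\\ \beta h/\rho_t&0\end{pmatrix}.
\end{equation}
Under the linear flow, $\de_tq=-\nu\rho_t^2q$.

For $k=0$ we have $W_0=w_0$. Put $v=(u^2_0,u^3_0)$, so that $Z=(v,\theta_0)$. As in \cite{CZDZW}, put $V=u^1_0+\beta^{-1}\theta_0$. On $\RR\times\DD$ we then have $\nabla\cdot v=0$ and
\begin{equation}\label{eq:ZV}
\de_tZ+\PP(v\cdot\nabla Z)=\nu\Delta Z+\beta\cJ Z+\PP f,\qquad \de_tV+v\cdot\nabla V=\nu\Delta V+f_V .
\end{equation}
Here $\PP$ is the Leray projection on the two velocity components, and $\cJ Z=\PP(-\theta_0,0,u^2_0)$. The components of $f$ and $f_V$ are linear combinations, with bounded coefficients, of those of $(u_{\neq}\cdot\nabla w_{\neq})_0$. Since $\cJ$ is a skew-adjoint Fourier multiplier,
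\begin{equation}\label{eq:S0}
|S(t,s)|\lesssim\e^{-\nu|\bk|^2(t-s)}\qquad\text{for }k=0.
\end{equation}

\subsection{Setup and overview of the proof of Theorem \ref{thm:main}}
The system \eqref{eq:W} is uniformly parabolic on bounded time intervals. By standard theory it has a unique maximal solution in $C_tH^8\cap L^2_{t,\rm loc}H^9$, which continues as long as its $H^5$ norm stays bounded. Set
\[
T=\nu^{-\frac13},\qquad T_1=\nu^{-\frac12},\qquad R=\nu^{-\frac16},\qquad \sfE(t)=\e^{2t/T}.
\]
Then \eqref{eq:small} reads $T^{2+2\mu}\eps\le c_0$. Propositions \ref{prop:short}, \ref{prop:damp} and \ref{prop:long} assume the hypotheses of Theorem \ref{thm:main}, with $c_0$ small.

\begin{proposition}[Short times]\label{prop:short}
The solution exists on $[0,T_1]$, and on this interval
\begin{equation}\label{eq:short}
\|W_0(t)\|_{H^5}+\sfE(t)\|W_{\neq}(t)\|_{H^5}\lesssim\eps,\qquad \|W_0\|_{L^2_tH^6}\lesssim T_1^{\frac12}\eps .
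\end{equation}
\end{proposition}

\begin{proposition}[Inviscid damping]\label{prop:damp}
Estimate \eqref{eq:damping} holds on $[0,T_1]$.
\end{proposition}

\begin{proposition}[Zero modes]\label{prop:zero}
There is $c_1=c_1(\beta_0)>0$ with the following property. Let $\beta\geq\beta_0$, and let $(Z,V)\in C_tH^8$ solve \eqref{eq:ZV} on $[t_0,t_1]$, with any forcing such that
\[
\eps_1:=\|(Z,V)(t_0)\|_{H^5}+\|(f,f_V)\|_{L^1_tH^5}\le c_1\nu^{\frac23}.
\]
Then on $[t_0,t_1]$
\begin{gather}
\|Z\|_{L^\infty_tH^5}+\nu^{\frac12}\|\nabla Z\|_{L^2_tH^5}\lesssim\eps_1,\label{eq:Zbd}\\
\|V\|_{L^\infty}+\max_{0\le j\le5}R^{-j}\|V\|_{H^j}+R^{-1}\|V\|_{\FL}+R^{-2}\|\nabla V\|_{\FL}\lesssim\eps_1.\label{eq:Vbd}
\end{gather}
\end{proposition}

\begin{proposition}[Long times]\label{prop:long}
The solution is global, and on $[T_1,\infty)$
\begin{equation}\label{eq:long}
\|\sfE w_{\neq}\|_{L^\infty_tH^5}+\|\sfE w_{\neq}\|_{L^2_tH^6}\lesssim\nu^{-8}\eps .
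\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $t\ge T_1$ we have $\nu^{-8}\le t^{16}$ and $t/T\ge t^{1/3}$. Hence
\begin{equation}\label{eq:absorb}
\nu^{-8}\jb t^5\sfE(t)^{-1}\lesssim\e^{-t/T}\qquad(t\ge T_1).
\end{equation}
Thus \eqref{eq:long} gives \eqref{eq:damping} for $t\ge T_1$, and Proposition \ref{prop:damp} covers $t\le T_1$. Since $\|W_{\neq}\|_{H^5}\lesssim\jb t^5\|w_{\neq}\|_{H^5}$, we also get
\begin{equation}\label{eq:Wall}
\|W_{\neq}(t)\|_{H^5}\lesssim\eps\,\e^{-t/T}\qquad(t\ge0).
\end{equation}
By \eqref{eq:long} and \eqref{eq:absorb}, the forcing in \eqref{eq:ZV} is $O(\eps^2)$ in $L^1(T_1,\infty;H^5)$. So \eqref{eq:zero} follows from \eqref{eq:short} and Proposition \ref{prop:zero} with $t_0=T_1$. The same two results and \eqref{eq:Wall} give \eqref{eq:close}, because $R^2=T$ and $\jb t\e^{-t/T}\lesssim T$. Estimate \eqref{eq:disp} is proved in Section \ref{ssec:disp}.
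\end{proof}

\subsection{Notation}
Implicit constants depend only on $\beta_0$. Integrals in frequency use counting measure in the discrete variables. We write $\jb a=(1+|a|^2)^{1/2}$, $\|\cdot\|=\|\cdot\|_{L^2}$ and $\|\varphi\|_{\FL}=\|\widehat\varphi\|_{L^1}$. The last norm is an algebra norm, it is the same in the fixed and in the moving frame, and $\|\varphi\|_{L^\infty}\lesssim\|\varphi\|_\FL\lesssim\|\varphi\|_{H^2}$.

\section{Analysis of the nonzero modes}

\subsection{The linear propagator}
In this subsection $k\ne0$ and $0\le s\le t$. We set
\[
\sigma=t-s,\qquad \rho_*=\min_{s\le t'\le t}\rho_{t'},\qquad D=\exp\Big(-\nu\int_s^t\rho_{t'}^2\,\dd t'\Big),\qquad \cG=\Big(\frac{\rho_s}{\rho_*}\Big)^{2\mu}\Big(\frac{\rho_s}{\rho_t}\Big)^{\frac12-\mu}.
\]
Let $S^w(t,s)$ be the propagator of the linear part of \eqref{eq:Y}. The next proof uses the energy with a cross term from \cite{BCZD22,CZDZ23}, with a coefficient adapted to small $\beta$.

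\begin{lemma}\label{lem:prop}
We have $|S^w(t,s)|\lesssim D\,\cG$ and $|S(t,s)|\lesssim D(1+\cG)$.
\end{lemma}

\begin{proof}
The second bound follows from the first and the equation for $q$. The matrix $B_t$ is real, so we may assume that $Y$ is real. Let $\chi=\dot\rho_t/h=-k\xi_t/(h\rho_t)$. Then $|\chi|\le1$ and $\dot\chi=k^2h/\rho_t^3\ge0$. The functions $(y_1,y_2)=\rho_t^{1/2}D^{-1}Y$ solve
\[
\dot y_1=\frac h{\rho_t}\Big(-\frac\chi2y_1-\beta y_2\Big),\qquad \dot y_2=\frac h{\rho_t}\Big(\frac\chi2y_2+\beta y_1\Big).
\]
Put $a=\min\{2\beta_0,\frac1{2\beta}\}$, so that $a\le\min\{2\beta_0,\frac1{2\beta_0}\}<1$. The energy $E=y_1^2+y_2^2+2a\chi y_1y_2$ is comparable to $y_1^2+y_2^2$, and
\[
\dot E=-\frac{\dot\rho_t}{\rho_t}(1-2a\beta)(y_1^2-y_2^2)+2a\dot\chi\,y_1y_2 .
\]
Moreover,
\[
E=\tfrac{1+a\chi}2(y_1+y_2)^2+\tfrac{1-a\chi}2(y_1-y_2)^2\ge\sqrt{1-a^2}\,|y_1^2-y_2^2|.
\]
We claim that $0\le1-2a\beta\le2\mu\sqrt{1-a^2}$. This is clear if $a=\frac1{2\beta}$. Otherwise $a=2\beta_0<1$, and $1-2a\beta\le1-4\beta_0^2=2\mu\sqrt{1-a^2}$. Therefore $\dot E\le(2\mu|\dot\rho_t|/\rho_t+C\dot\chi)E$. To conclude, use $\int_s^t\dot\chi\le2$ and $\int_s^t|\dot\rho|/\rho=\log(\rho_s\rho_t/\rho_*^2)$.
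\end{proof}

We record some elementary bounds. The function $t\mapsto\rho_t$ is convex, and $|\dot\rho_t|\le|k|\le\rho_*$. If $\rho_*<\rho_s$, then $\rho$ decreases on $[0,s]$, so that $\rho_s\le|\bk|$. Since $\rho_*\geq1$, it follows that
\begin{equation}\label{eq:G1}
\cG\le\rho_s/\rho_*\le\min\{|\bk|,1+\sigma\}.
\end{equation}
Next, $t\le|\eta|+\rho_t$ gives the first inequality in
\begin{equation}\label{eq:G2}
\frac h{\rho_t}\lesssim\frac{|\bk|}{\jb t},\qquad \rho_t\lesssim\jb t|\bk|,\qquad \cG\lesssim|\bk|\Big(\frac{\jb s}{\jb t}\Big)^{\frac12-\mu}.
\end{equation}
The second is clear, and the third follows from the first two and \eqref{eq:G1}. Finally, let
\[
\tau=\tau(s,\bk)=\min\big\{T|k|^{-\frac23},(\nu\rho_s^2)^{-1}\big\}.
\]
The integral $\int_s^t\rho^2$ is at least $\sigma\rho_s^2/4$, and at least $k^2\sigma^3/12$. Hence
\begin{equation}\label{eq:D}
D\lesssim\e^{-4\sigma/T}\e^{-\sigma/(8\tau)}.
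\end{equation}
Since $|k|\le\rho_s$, the definition of $\tau$ also gives
\begin{equation}\label{eq:tau}
\tau\le T,\qquad \rho_s\tau^{\frac12}\le T^{\frac32},\qquad \rho_s\tau\le T^2,\qquad |k|\tau\le|k|\,(T|k|^{-\frac23})^{\frac34}(\nu k^2)^{-\frac14}=T^{\frac32}.
\end{equation}

\begin{lemma}\label{lem:kernel}
The kernel $K(t,s)=\e^{2\sigma/T}|S(t,s)|$ satisfies
\begin{gather}
K(t,s)\lesssim|\bk|\e^{-2\sigma/T},\qquad \rho_s\|K(\cdot,s)\|_{L^2(s,\infty)}\lesssim T^{\frac52},\label{eq:K1}\\
\int_s^\infty K(t,s)\,\dd t\lesssim T^{2\mu}\,\tau(s,\bk),\label{eq:K2}\\
\int_0^tK(t,s)\rho_s|\phi(s)|\,\dd s\lesssim|\bk|^2\|\phi\|_{L^1(0,t)}+T^2\|\phi\|_{L^\infty(0,t)}.\label{eq:K3}
\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{lem:prop}, \eqref{eq:G1} and \eqref{eq:D} give the first bound in \eqref{eq:K1}. They also give $K\lesssim T\e^{-\sigma/(8\tau)}$, which with \eqref{eq:tau} yields the second.

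For \eqref{eq:K2}, note that $\rho_s/\rho_t\le1+|k|\sigma/\rho_t\le1+\sigma/|t-\eta/k|$. Also $(\rho_s/\rho_*)^{2\mu}\le(1+\sigma)^{2\mu}\lesssim T^{2\mu}\e^{\sigma/T}$. Thus
\[
K(t,s)\lesssim T^{2\mu}\e^{-\sigma/(8\tau)}\big(1+\sigma^{\frac12}|t-\eta/k|^{-\frac12}\big).
\]
Rescaling $\sigma$ by $\tau$ shows that the integral in $t$ is $O(T^{2\mu}\tau)$, uniformly in $\eta/k$.

For \eqref{eq:K3}, if $\rho_s\le|\bk|$ then $K\rho_s\lesssim|\bk|^2$. If $\rho_s>|\bk|=\rho_0$, then $\rho$ increases on $[s,\infty)$ and $\cG\le1$. In that case
\[
K\rho_s\lesssim\rho_s\e^{-\nu\rho_s^2\sigma/8}\e^{-2\sigma/T}\lesssim(\nu\sigma)^{-\frac12}\e^{-2\sigma/T},
\]
and the integral of the right side over $\sigma>0$ is $O(T^2)$.
\end{proof}

\subsection{Control up to time $T_1$ -- proof of Proposition \ref{prop:short}}
We work on an interval $[0,t_*]\subset[0,T_1]$ on which the solution exists. Define
\[
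\|\varphi\|_{p,n}:=\Big\|\jb\bk^n\,\|\widehat\varphi(\cdot,\bk)\|_{L^p(0,t_*)}\Big\|_{L^2_\bk}.
\]
By Minkowski's inequality, $\|\varphi\|_{1,n}\le\|\varphi\|_{L^1_tH^n}$ and $\|\varphi\|_{L^\infty_tH^n}\le\|\varphi\|_{\infty,n}$. Also $\|\varphi\|_{2,n}=\|\varphi\|_{L^2_tH^n}$.

To estimate a product $\varphi\psi$ we use $\jb{\bk'+\bk''}^n\lesssim\jb{\bk'}^n+\jb{\bk''}^n$. H\"older's inequality in $t$ and Young's inequality in $\bk$ bound the part in which the weight falls on $\varphi$ by
\begin{equation}\label{eq:prod}
C\|\varphi\|_{p_1,n}\|\psi\|_{p_2,2},\qquad \tfrac1p=\tfrac1{p_1}+\tfrac1{p_2}.
\end{equation}
When $p=1$ we can instead apply Minkowski's inequality first. This bounds the same part by
\begin{equation}\label{eq:prod2}
C\int_0^{t_*}\|\varphi\|_{H^n}\|\psi\|_\FL\,\dd t\lesssim\|\varphi\|_{L^\infty_tH^n}\|\psi\|_{1,2}.
\end{equation}

We split the zero mode as $W_0=W^\flat+W^\sharp$, where $W^\sharp$ is its linear response to the nonzero modes:
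\[
\widehat{W^\sharp}(t)=-\int_0^tS(t,s)\PP_s\,\widehat{\nabla\cdot Q}(s)\,\dd s,\qquad Q=(U_{\neq}\otimes W_{\neq})_0 .
\]
The bootstrap quantity is
\[
\cX=T^{-1}\|\sfE W_{\neq}\|_{1,7}+\|\sfE W_{\neq}\|_{\infty,5}+\|W_0\|_{\infty,5}+\|W^\flat\|_{L^\infty_tH^7}.
\]
It is continuous in $t_*$, because $W\in C_tH^8$ and $\de_tW\in L^1_tH^5$, and it is $O(\eps)$ at $t_*=0$. We will show that
\begin{equation}\label{eq:boot}
T^{2+2\mu}\cX\le1\quad\Longrightarrow\quad\cX\lesssim\eps+(T^{2+2\mu}\cX)^{\frac12}\cX .
\end{equation}
For small $c_0$, continuity then gives $\cX\lesssim\eps$ up to $t_*=T_1$. Together with \eqref{eq:W0L2} below, this proves the proposition.

\emph{Step 1: $W^\sharp$.} By \eqref{eq:prod}, $\|Q\|_{1,7}\lesssim T\cX^2$. The function $|\bk|\e^{-\nu|\bk|^2t}$ has norm $(2\nu)^{-1/2}$ in $L^2_t$. So \eqref{eq:S0} gives
\begin{equation}\label{eq:sharp}
\|W^\sharp\|_{L^2_tH^7}\lesssim T^{\frac32}\|Q\|_{1,7}\lesssim T^{\frac52}\cX^2\le T^{\frac12}\cX .
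\end{equation}
Consequently
\begin{equation}\label{eq:W0L2}
\|W_0\|_{L^2_tH^7}\lesssim T_1^{\frac12}\cX .
\end{equation}
Also $\|W^\sharp\|_{L^\infty_tH^5}\le\cX$, since $W^\sharp=W_0-W^\flat$.

\emph{Step 2: $W_{\neq}$.} Every term of $F=(U\otimes W)_{\neq}$ contains a nonzero mode. Hence $\|\sfE F\|_{\infty,5}\lesssim\cX^2$. At top order, we split $W_0=W^\flat+W^\sharp$ when the weight falls on a zero mode. By \eqref{eq:prod} and \eqref{eq:prod2},
\[
\|\sfE F\|_{1,7}\lesssim\|\sfE W_{\neq}\|_{1,7}\|W\|_{\infty,2}+\|W^\flat\|_{L^\infty_tH^7}\|\sfE W_{\neq}\|_{1,2}+\|W^\sharp\|_{2,7}\|\sfE W_{\neq}\|_{2,2}\lesssim T\cX^2 .
\]
Here we used \eqref{eq:sharp} and the interpolation bound $\|\sfE W_{\neq}\|_{2,2}\le T^{1/2}\cX$. For $k\neq0$, Duhamel's formula gives
\[
\sfE(t)|\widehat W(t)|\lesssim K(t,0)|\widehat W(0)|+\int_0^tK(t,s)\,\rho_s\,\sfE(s)|\widehat F(s)|\,\dd s .
\]
We bound the first term by \eqref{eq:K1}. For the second we use \eqref{eq:K2} together with $\rho_s\tau\le T^2$, and then \eqref{eq:K3}. This yields
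\begin{align*}
T^{-1}\|\sfE W_{\neq}\|_{1,7}&\lesssim\eps+T^{1+2\mu}\|\sfE F\|_{1,7}\lesssim\eps+T^{2+2\mu}\cX^2,\\
\|\sfE W_{\neq}\|_{\infty,5}&\lesssim\eps+\|\sfE F\|_{1,7}+T^2\|\sfE F\|_{\infty,5}\lesssim\eps+T^2\cX^2 .
\end{align*}

\emph{Step 3: $W^\flat$.} This function solves the linear equation for the zero modes, with data $W_0(0)$ and with the projection of $-U^\flat\cdot\nabla W^\flat-\nabla\cdot G$ as forcing. Here
\[
G=U^\sharp\otimes W^\sharp+U^\sharp\otimes W^\flat+U^\flat\otimes W^\sharp .
\]
By Step 1,
\[
\|G\|_{L^2_tH^7}\lesssim\|W^\sharp\|_{L^2_tH^7}\big(\|W^\sharp\|_{L^\infty_tH^2}+\|W^\flat\|_{L^\infty_tH^7}\big)\lesssim T^{\frac12}\cX^2 .
\]
We perform an $H^7$ energy estimate in the variables of \eqref{eq:ZV}, in which the linear coupling is skew-adjoint. We treat the transport term by the usual commutator estimate, and we integrate by parts in the term with $G$. The result is
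\[
\|W^\flat\|_{L^\infty_tH^7}^2\lesssim\eps^2+T_1\cX^3+\nu^{-1}\|G\|_{L^2_tH^7}^2\lesssim\eps^2+T^{\frac32}\cX^3+T^4\cX^4 .
\]

\emph{Step 4: $W_0$.} By Duhamel's formula, \eqref{eq:S0} and \eqref{eq:W0L2},
\[
\|W_0\|_{\infty,5}\lesssim\eps+\|U_0\otimes W_0\|_{1,6}+\|Q\|_{1,6}\lesssim\eps+\|W_0\|_{L^2_tH^6}^2+T\cX^2\lesssim\eps+T^{\frac32}\cX^2 .
\]
Steps 2--4 prove \eqref{eq:boot}.\qed

\subsection{Inviscid damping -- proof of Proposition \ref{prop:damp}}
The bounds for $u^1_{\neq}$ and $u^3_{\neq}$ are contained in \eqref{eq:short}. By \eqref{eq:G2} we have $|\widehat U^2|\lesssim\jb t^{-1}|\bk||Y|$. So it remains to show that
\begin{equation}\label{eq:Ygoal}
\|\jb\bk Y(t)\|\lesssim\eps\jb t^{\mu-\frac12}\e^{-t/T}\qquad(0\le t\le T_1),
\end{equation}
where norms of $Y$ are taken over $k\neq0$. We have
\[
\cN_{\neq}=(U\cdot\nabla W)_{\neq}-t(U^2_{\neq}\de_xW_{\neq})_{\neq}-tU^2_0\de_xW_{\neq}.
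\]
The last term is too large to be estimated directly, but $U_0^2$ is almost a time derivative. This fact was used for the zero modes in \cite{CZ26}. With $\psi=\Theta_0/\beta$,
\[
U^2_0=\de_t\psi+\varphi,\qquad \varphi=-\nu\Delta\psi+\beta^{-1}\nabla\cdot(U\Theta)_0 .
\]
Setting $H=t\psi\,\de_xW_{\neq}$, we obtain $\cN_{\neq}=-\de_tH+\cR$, where
\[
\cR=(U\cdot\nabla W)_{\neq}-t(U^2_{\neq}\de_xW_{\neq})_{\neq}+\psi\de_xW_{\neq}-t\varphi\,\de_xW_{\neq}+t\psi\,\de_x\de_tW_{\neq}.
\]

Since $|\widehat U^2|\le(h/\rho_t)|\widehat U|$, we have $|L_t\widehat W|\lesssim\beta(h/\rho_t)|\widehat W|$. Thus \eqref{eq:W}, \eqref{eq:short} and \eqref{eq:G2} give
\begin{gather*}
\|\psi\|_{H^5}\lesssim\beta^{-1}\eps,\qquad \|\varphi\|_{H^2}\lesssim(\nu+\eps)\eps,\qquad t\|U^2_{\neq}\|_{H^2}\lesssim\eps\sfE^{-1},\\
\|\de_tW_{\neq}\|_{H^3}\lesssim\big(\beta\jb t^{-1}+\nu\jb t^2+\eps\jb t\big)\eps\sfE^{-1}.
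\end{gather*}
Using $\nu=T^{-3}$ and $\eps\le T^{-2}$, we conclude that
\[
\|\cR\|_{H^2}\lesssim\eps^2\jb{t/T}^3\sfE^{-1},\qquad \|H\|_{H^4}\lesssim\beta^{-1}\eps^2t\,\sfE^{-1}.
\]

By \eqref{eq:Y}, the corrected unknown $Y'=Y-\Pi_t\widehat H$ has $Y'(0)=Y(0)$ and solves
\[
\de_tY'=(B_t-\nu\rho_t^2)Y'+J,\qquad J=\big[(B_t-\nu\rho_t^2)\Pi_t-\dot\Pi_t\big]\widehat H-\Pi_t\widehat\cR .
\]
We have $|\dot\bn_t|=|k|h/\rho_t^2$. Hence $|B_t|+|\dot\Pi_t|\lesssim\beta h/\rho_t\lesssim\beta|\bk|/\jb t$. Also $\nu\rho_t^2\lesssim\nu\jb t^2|\bk|^2$. Therefore $\|\jb\bk^2J\|\lesssim\eps^2\jb{t/T}^3\sfE^{-1}$. Lemma \ref{lem:prop}, \eqref{eq:G2} and \eqref{eq:D} now give
\[
\jb t^{\frac12-\mu}\e^{t/T}\|\jb\bk Y'(t)\|\lesssim\eps+\eps^2\int_0^t\jb s^{\frac12}\jb{s/T}^3\e^{-s/T}\,\dd s\lesssim\eps+T^{\frac32}\eps^2\lesssim\eps .
\]
Since also $\jb t^{1/2}\e^{t/T}\|H\|_{H^1}\lesssim T^{3/2}\eps^2$, this proves \eqref{eq:Ygoal}.\qed

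\section{Analysis of the zero modes}
In this section frequencies are $\bp=(\eta,l)$, with $r=|\bp|$ and $\omega(\bp)=l/r$. Write $\widehat v=b\,(l,-\eta)/r$ and $Z_\pm=(b\pm i\widehat\theta_0)/\sqrt2$. This change of variables is unitary, and it turns the first equation in \eqref{eq:ZV} into
\begin{equation}\label{eq:Zpm}
\de_tZ_\pm=(\pm i\beta\omega-\nu r^2)Z_\pm+N_\pm,\qquad |N_\pm|\le|\widehat{v\cdot\nabla Z}|+|\widehat f|.
\end{equation}
When $\DD=\TT$, the averages in $z$ are included here as the modes with $l=0$ and $\omega=0$.

\subsection{Transversality of resonant triads}
Let $\cD$ be the set of triads $\bp_1+\bp_2+\bp_3=0$ with $0<r_1\le r_2\le r_3$. If $\DD=\TT$, we also require that $l_1,l_2,l_3$ are not all zero, which forces $r_2\ge1$. Note that $r_3\le2r_2$ on $\cD$. For signs $\sigma_1,\sigma_2,\sigma_3$ set
\[
\omega_j=\sigma_j\omega(\bp_j),\qquad \Phi=\omega_1+\omega_2+\omega_3,\qquad g_j=\sigma_j(\nabla\omega)(\bp_j)=\frac{\sigma_j\eta_j}{r_j^3}(-l_j,\eta_j).
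\]
Let $\gamma_j$ be the first component of $g_j$, and let $\Gamma=\max_{j=2,3}|\gamma_j-\gamma_1|$.

\begin{lemma}\label{lem:triad}
On $\cD$ we have
\begin{align}
|\Phi|+r_3^2\,\Gamma&\gtrsim\min\{r_1,r_1^{-3}\}&&\text{if }\DD=\TT,\label{eq:triadT}\\
|\Phi|+r_3\max_{j=2,3}|g_j-g_1|&\gtrsim1&&\text{if }\DD=\RR.\label{eq:triadR}
\end{align}
\end{lemma}

\begin{proof}
We have $\eta_j\gamma_j=\omega_j^3-\omega_j$. Moreover $\sum\omega_j^3=3\omega_1\omega_2\omega_3+P\Phi$, where $P=\frac12\sum_{i<j}(\omega_i-\omega_j)^2\in[0,4]$. Since $\sum\eta_j=0$, we obtain
\[
\eta_2(\gamma_2-\gamma_1)+\eta_3(\gamma_3-\gamma_1)=3\omega_1\omega_2\omega_3+(P-1)\Phi .
\]
Hence
\begin{equation}\label{eq:key}
|\omega_1\omega_2\omega_3|\le|\Phi|+r_3\Gamma .
\end{equation}

\emph{Case 1: $\DD=\TT$ and all $l_j\neq0$.} Then $r_j\geq1$ and $|\omega_j|\ge1/r_j$. If $r_3\le16r_1$, then \eqref{eq:triadT} follows at once from \eqref{eq:key}. It is also clear if $|\Phi|\ge|\omega_1|/2$. In the remaining case, some $j\in\{2,3\}$ has $|\omega_j|\ge|\omega_1|/4$, and so
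\[
|l_j|\ge|l_1|\frac{r_j}{4r_1}\ge2|l_1|.
\]
The other index $j'\in\{2,3\}$ then has $|l_{j'}|\ge|l_j|/2$ and $r_{j'}\le2r_j$. Thus $|\omega_{j'}|\ge|\omega_j|/4$. It follows that $|\omega_1\omega_2\omega_3|\gtrsim r_1^{-3}$, and \eqref{eq:key} applies again.

\emph{Case 2: $\DD=\TT$ and $l_i=0$ for one index $i$.} Then $\gamma_i=0$, and the other two frequencies have the same $|l|\ge1$. Let $j$ be the one of these two with the larger $|\eta_j|$. Then $|\eta_j|\ge r_i/2\ge r_1/2$, and
\[
2r_3^2\Gamma\ge r_j^2|\gamma_j|=\frac{|l_j||\eta_j|}{r_j}\gtrsim\min\{|l_j|,|\eta_j|\}\gtrsim\min\{1,r_1\}.
\]

\emph{Case 3: $\DD=\RR$.} By homogeneity we may take $r_3=1$. Suppose that the left side of \eqref{eq:triadR} tends to zero along a sequence. Passing to a subsequence, we may assume that the signs are fixed and that all $\bp_j$ and $\omega_j$ converge. As $r_3=1$, the vectors $g_j$ converge to a common limit $g$. The limits satisfy
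\[
\Phi=0,\qquad \omega_1\omega_2\omega_3=0,\qquad g\cdot\bp_j=0,\qquad r_j^2|g|^2=1-\omega_j^2,
\]
where the second identity comes from \eqref{eq:key}. Choose $i$ with $\omega_i=0$. Then $g\neq0$, $\bp_i\ne0$ and $l_i=0$. All $\bp_j$ are orthogonal to $g$, hence parallel to $\bp_i$, so all $l_j$ vanish. Therefore $\omega_2=\omega_3=0$, and then $\omega_1=0$. It follows that $|\eta_j|=1/|g|$ for all three $j$, which contradicts $\sum\eta_j=0$.
\end{proof}

We now turn this into a trilinear estimate, by the Cauchy--Schwarz argument familiar from \cite{T01}.

\begin{lemma}\label{lem:tri}
For $0<\kappa\le1$, any signs $\sigma_j$ and any $\phi_j\ge0$,
\[
\int_\cD M\,\phi_1(\bp_1)\phi_2(\bp_2)\phi_3(\bp_3)\lesssim\kappa^{-\frac12}\prod_{j=1}^3\|\phi_j\|,\qquad M:=\frac{r_1\jb{r_1}^{-5}}{|\Phi|+\kappa r_3^2}.
\]
\end{lemma}

\begin{proof}
Let $\{j,j'\}=\{2,3\}$. If $\bp_{j'}$ is fixed and $\bp_j=-\bp_1-\bp_{j'}$, then $\nabla_{\bp_1}\Phi=g_1-g_j$. By Cauchy--Schwarz, the integral over a subset $\cD'\subset\cD$ is at most
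\[
\sup_{\bp_{j'}}\Big(\int\mathbf 1_{\cD'}M^2\,\dd\bp_1\Big)^{\frac12}\prod_{i=1}^3\|\phi_i\|.
\]
We claim that at each point of $\cD$ one of the bounds
\begin{equation}\label{eq:alt}
M^2\lesssim\kappa^{-1}\jb{r_1}^{-5},\qquad\qquad M^2\lesssim\jb{r_1}^{-5}\frac{r_{j'}^2\,|\de\Phi|}{\Phi^2+\kappa^2r_{j'}^4}
\end{equation}
holds. In the second, $j'$ is $2$ or $3$, and $\de$ is the derivative in a continuous coordinate of $\bp_1$ with $\bp_{j'}$ fixed.

For $\DD=\TT$ this follows from \eqref{eq:triadT}, because $r_1^2\jb{r_1}^{-10}\lesssim\min\{r_1,r_1^{-3}\}\jb{r_1}^{-5}$. If $|\Phi|$ is the larger term in \eqref{eq:triadT}, use $(|\Phi|+\kappa r_3^2)^2\ge\kappa|\Phi|$ to get the first bound. Otherwise use $r_3\approx r_{j'}$ to get the second. For $\DD=\RR$ the claim follows in the same way from \eqref{eq:triadR} and $r_1\le r_3$.

The first bound in \eqref{eq:alt} has integral $O(\kappa^{-1})$. For the second, restrict $\bp_1$ to a line in the direction of $\de$. On it, $\omega_1^2$ and $\omega_j^2$ are quotients of polynomials of degree at most two. The equation $\omega_1+\omega_j=\lambda$ implies
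\[
(\lambda^2-\omega_1^2-\omega_j^2)^2=4\omega_1^2\omega_j^2 .
\]
After clearing denominators this is a polynomial equation of degree $8$. Its leading coefficient is $\lambda^4$ if $\de=\de_{\eta_1}$, and $\lambda^2(\lambda^2-4)$ if $\de=\de_{l_1}$. So $\Phi$ takes all but finitely many values at most $8$ times on the line. By the area formula, the integral along the line satisfies
\[
\int\frac{r_{j'}^2|\de\Phi|}{\Phi^2+\kappa^2r_{j'}^4}\le8\int_\RR\frac{r_{j'}^2\,\dd\lambda}{\lambda^2+\kappa^2r_{j'}^4}=\frac{8\pi}\kappa .
\]
The factor $\jb{r_1}^{-5}$ takes care of the sum or integral in the other coordinate of $\bp_1$.
\end{proof}

\subsection{Control of $Z$ -- proof of \eqref{eq:Zbd}}
The $H^5$ energy identity is
\[
\frac12\ddt\|Z\|_{H^5}^2+\nu\|\nabla Z\|_{H^5}^2=\mathcal T+\langle Z,f\rangle_{H^5},\qquad \mathcal T=-\langle Z,v\cdot\nabla Z\rangle_{H^5}.
\]
We symmetrize $\mathcal T$ using $\nabla\cdot v=0$. Up to a constant factor it equals
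\[
\int_{\bp_1+\bp_2+\bp_3=0}\big(\widehat v(\bp_1)\cdot i\bp_2\big)\big(\jb{r_2}^{10}-\jb{r_3}^{10}\big)\,\widehat Z(\bp_2)\cdot\widehat Z(\bp_3).
\]
Here $|\widehat v(\bp_1)\cdot\bp_2|=|b(\bp_1)|\,|\bp_1\times\bp_2|/r_1$ and $|r_2-r_3|\le r_1$. So the symbol is bounded by $C|\bp_1\times\bp_2|\max_j\jb{r_j}^9$. This bound is invariant under permutations of the triad, and it vanishes when all $l_j=0$. Expanding in $Z_\pm$ and ordering the frequencies, we obtain
\[
\mathcal T=\sum_{\sigma_1,\sigma_2,\sigma_3}\int_\cD m_\sigma\prod_{j=1}^3Z_{\sigma_j}(\bp_j),\qquad |m_\sigma|\lesssim r_1\min\{1,r_2\}\jb{r_2}^5\jb{r_3}^5,
\]
with symbols $m_\sigma$ that do not depend on time.

Take $\kappa=\nu^{2/3}$, and define the correction
\[
\cC=\operatorname{Re}\sum_\sigma\int_\cD n_\sigma\prod_{j=1}^3Z_{\sigma_j}(\bp_j),\qquad n_\sigma=\frac{m_\sigma}{\kappa r_3^2-i\beta\Phi}.
\]
Since $\beta\ge\beta_0$, Lemma \ref{lem:tri} gives
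\begin{equation}\label{eq:n}
\int_\cD|n_\sigma|\prod_{j=1}^3|\phi_j(\bp_j)|\lesssim\nu^{-\frac13}\prod_{j=1}^3\|\jb r^5\phi_j\|.
\end{equation}
Because of the factor $\min\{1,r_2\}$, we may replace $\phi_2$ by $r\phi_2$, or $\phi_3$ by $r\phi_3$, on the right side of \eqref{eq:n}. In particular $|\cC|\lesssim\nu^{-1/3}\|Z\|_{H^5}^3$.

Now $i\beta\Phi\,n_\sigma=-m_\sigma+\kappa r_3^2n_\sigma$. So \eqref{eq:Zpm} yields
\[
\ddt\cC=-\mathcal T+\operatorname{Re}\sum_\sigma\int_\cD\Big(\kappa r_3^2-\nu\sum_{j}r_j^2\Big)n_\sigma\prod_{j=1}^3Z_{\sigma_j}(\bp_j)+\mathcal Q,
\]
where $\mathcal Q$ collects the terms in which one factor $Z_{\sigma_j}$ of $\cC$ is replaced by $N_{\sigma_j}$. The bracket is $O(\kappa r_2r_3)$. By \eqref{eq:n}, the middle term is therefore
\[
O\big(\nu^{\frac13}\|Z\|_{H^5}\|\nabla Z\|_{H^5}^2\big).
\]
In each term of $\mathcal Q$, at least one of the positions $2$ and $3$ still contains $Z$, and we may place the extra factor $r$ there. Since $\|v\cdot\nabla Z\|_{H^5}\lesssim\|Z\|_{H^5}\|\nabla Z\|_{H^5}$, we get
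\[
|\mathcal Q|\lesssim\nu^{-\frac13}\|Z\|_{H^5}^2\|\nabla Z\|_{H^5}^2+\nu^{-\frac13}\|Z\|_{H^5}^2\|f\|_{H^5}.
\]

Let $\delta=\nu^{-2/3}\|Z\|_{H^5}$. As long as $\delta\le1$, we have shown that $|\cC|\lesssim\delta\|Z\|_{H^5}^2$ and
\[
\ddt\Big(\frac12\|Z\|_{H^5}^2+\cC\Big)+\nu\|\nabla Z\|_{H^5}^2\le C\delta\,\nu\|\nabla Z\|_{H^5}^2+C\|Z\|_{H^5}\|f\|_{H^5}.
\]
While $\delta$ stays below a small constant, integration in time gives \eqref{eq:Zbd}, and hence $\delta\lesssim c_1$. For small $c_1$, a continuity argument extends this to all of $[t_0,t_1]$.\qed

\subsection{Dynamics of $u^1_0$ -- proof of \eqref{eq:Vbd}}
The $L^2$ energy estimate and the maximum principle give $\|V\|_{L^2\cap L^\infty}\lesssim\eps_1$. The usual commutator estimate gives
\[
\frac12\ddt\||\nabla|^5V\|^2+\nu\||\nabla|^6V\|^2\le C\|v\|_{H^5}\|V\|_{H^5}^2+\|f_V\|_{H^5}\||\nabla|^5V\|.
\]
Splitting frequencies at $r=R$ and using $\nu R^2=\nu^{2/3}$, we find
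\[
\nu^{\frac23}\|V\|_{H^5}^2\lesssim\nu\||\nabla|^6V\|^2+\nu^{\frac23}R^{10}\|V\|^2 .
\]
By \eqref{eq:Zbd}, $\|v\|_{H^5}\lesssim c_1\nu^{2/3}$. For small $c_1$ there is thus a constant $c>0$ such that
\[
\ddt\||\nabla|^5V\|^2+c\nu^{\frac23}\||\nabla|^5V\|^2\lesssim\nu^{\frac23}R^{10}\eps_1^2+\|f_V\|_{H^5}\||\nabla|^5V\|.
\]
Hence $\|V\|_{H^5}\lesssim R^5\eps_1$, and the intermediate norms follow by interpolation. Finally, Cauchy--Schwarz on $r\le R$ and on $r>R$ gives, for $j=0,1$,
\[
\|r^j\widehat V\|_{L^1}\lesssim R^{j+1}\|V\|+R^{j-4}\|V\|_{H^5}\lesssim R^{j+1}\eps_1 .
\]
This completes the proof of Proposition \ref{prop:zero}.\qed

\section{Analysis for long times}

\subsection{Persistence of enhanced dissipation -- proof of Proposition \ref{prop:long}}
We argue by continuity. Let $C_*\ge1$ be a constant to be chosen, and suppose that on $[T_1,t_*]$
\begin{equation}\label{eq:boot2}
\|w_{\neq}\|_{L^\infty_tH^5}+\|w_{\neq}\|_{L^2_tH^6}\le C_*\eps .
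\end{equation}
All time norms below are taken over this interval. We take $c_0$ small in terms of $C_*$, and implicit constants do not depend on $C_*$.

\emph{Step 1: zero modes.} The forcing in \eqref{eq:ZV} is $O(C_*^2\eps^2)$ in $L^1_tH^5$. With \eqref{eq:short}, this shows that Proposition \ref{prop:zero} applies with $\eps_1\lesssim\eps$. Write $w_0=w'+Ve_1$, where $w'=(u',\theta_0)$ and $u'=(-\theta_0/\beta,u_0^2,u_0^3)$. Then
\begin{equation}\label{eq:zerolong}
\|w'\|_{H^5}+\|V\|\lesssim\eps,\qquad \|V\|_\FL\lesssim R\eps,\qquad \|\nabla V\|_\FL\lesssim R^2\eps,\qquad \|w\|_{H^5}\lesssim\nu^{-\frac16}.
\end{equation}

\emph{Step 2: decay in $\FL$.} The rough function $V$ enters the nonlinearity in only two ways:
\[
(u\cdot\nabla w)_{\neq}=\nabla\cdot F'+\de_x(Vw_{\neq})+(u_{\neq}\cdot\nabla V)e_1,\qquad F'=u'\otimes w_{\neq}+u_{\neq}\otimes w'+(u_{\neq}\otimes w_{\neq})_{\neq}.
\]
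In the moving frame, $\nabla$ and $\de_x$ contribute the factors $\rho_s$ and $|k|$. By \eqref{eq:tau}, \eqref{eq:zerolong} and $R=T^{1/2}$,
\[
\|\tau(s,\cdot)\widehat{\cN_{\neq}}(s)\|_{L^1}\lesssim\big(C_*T^2+T^{\frac32}R+TR^2\big)\eps\,\|w_{\neq}(s)\|_\FL\lesssim C_*T^2\eps\,\|w_{\neq}(s)\|_\FL .
\]
We apply Duhamel's formula from time $T_1$ and integrate in $t$ and $\bk$. By \eqref{eq:K2} and \eqref{eq:short},
\[
\|\sfE w_{\neq}\|_{L^1_t\FL}\lesssim T^{1+2\mu}\eps+C_*T^{2+2\mu}\eps\,\|\sfE w_{\neq}\|_{L^1_t\FL}.
\]
The last term can be absorbed. Hence $\|\sfE w_{\neq}\|_{L^1_t\FL}\lesssim T^2\eps$.

\emph{Step 3: decay in $L^2$.} Let $F=(u\otimes w)_{\neq}$. Then
\[
\|F\|\lesssim\|w\|\,\|w_{\neq}\|_\FL\lesssim C_*\eps\|w_{\neq}\|_\FL,
\]
so $\|\sfE F\|_{L^1_tL^2}\lesssim C_*T^2\eps^2\lesssim\eps$. Duhamel's formula, the second bound in \eqref{eq:K1} and Minkowski's inequality give
\[
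\|\sfE w_{\neq}\|_{L^2_tL^2}\lesssim T^{\frac52}\big(\eps+\|\sfE F\|_{L^1_tL^2}\big)\lesssim T^{\frac52}\eps .
\]

\emph{Step 4: higher derivatives.} We perform an $H^5$ energy estimate for $w_{\neq}$ in \eqref{eq:main}. The terms with $\beta$ cancel. The term $u^2e_1$ and the commutator with $y\de_x$ contribute $O(\|w_{\neq}\|_{H^5}^2)$. By \eqref{eq:zerolong}, $\|F\|_{H^5}\lesssim\nu^{-1/6}\|w_{\neq}\|_{H^5}$. Therefore
\[
\ddt\|\sfE w_{\neq}\|_{H^5}^2+\frac32\nu\|\sfE\nabla w_{\neq}\|_{H^5}^2\le C\nu^{-\frac43}\|\sfE w_{\neq}\|_{H^5}^2\le\frac\nu2\|\sfE\nabla w_{\neq}\|_{H^5}^2+C\nu^{-13}\|\sfE w_{\neq}\|^2 .
\]
The last step splits frequencies at a large multiple of $\nu^{-7/6}$. By \eqref{eq:short}, $\|\sfE w_{\neq}(T_1)\|_{H^5}\lesssim T_1^5\eps$. Integrating in time and using Step 3, we obtain \eqref{eq:long} on $[T_1,t_*]$.

By \eqref{eq:absorb}, the left side of \eqref{eq:boot2} is then at most $C\eps$, with $C$ independent of $C_*$. By \eqref{eq:short} and \eqref{eq:absorb}, the same is true at $t_*=T_1$. Choosing $C_*=2C$ closes the continuity argument. The $H^5$ norm of $w$ stays bounded by \eqref{eq:zerolong}, so the solution is global.\qed

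\subsection{$L^\infty$ bounds via Duhamel -- proof of \eqref{eq:disp}}\label{ssec:disp}
This follows \cite{CZDZW}, and we include the argument for completeness. Let $\DD=\TT$. The operator $\e^{t(\nu\Delta+\beta\cJ)}\PP$ has symbol $\sum_\pm\e^{-\nu tr^2\pm i\beta t\omega}a_\pm(\bp)$, where the matrices $a_\pm$ are smooth and homogeneous of degree zero. We claim that
\begin{equation}\label{eq:lindisp}
\|\e^{t(\nu\Delta+\beta\cJ)}\PP\widetilde\varphi\|_{L^\infty}\lesssim(\beta t)^{-\frac13}\e^{-\nu t}\|(1-\Delta)^2\varphi\|_{L^1}.
\end{equation}
It suffices to bound the kernel of the above symbol multiplied by $\jb r^{-4}$, restricted to $l\ne0$.

For fixed $l$ substitute $\eta=|l|\zeta$. Up to a term linear in $\zeta$, the phase is $\pm\beta t\jb\zeta^{-1}$. The second derivative of $\jb\zeta^{-1}$ is $(2\zeta^2-1)\jb\zeta^{-5}$, which has only simple zeros. Consider the region $2^j\le\jb\zeta<2^{j+1}$, $j\geq0$. There the amplitude, including the Jacobian, has supremum and total variation $O(\e^{-\nu t}|l|^{-3}2^{-4j})$. We use van der Corput's lemma \cite[Chapter VIII]{Stein}: if $|\phi^{(n)}|\ge\lambda$ on an interval, with $n\geq2$, then $|\int\e^{i\phi}|\le C_n\lambda^{-1/n}$. For $j=0$ this gives a factor $(\beta t)^{-1/3}$. For $j\ge1$, together with the trivial bound, it gives
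\[
\min\{2^j,2^{\frac{3j}2}(\beta t)^{-\frac12}\}\le2^{\frac{4j}3}(\beta t)^{-\frac13}.
\]
Summing over $j$ and $l$ proves \eqref{eq:lindisp}.

By \eqref{eq:zero} and \eqref{eq:Wall},
\[
\|v\cdot\nabla Z\|_{L^2_tW^{4,1}}+\|f\|_{L^2_tW^{4,1}}\lesssim\|Z\|_{L^\infty_tH^4}\|\nabla Z\|_{L^2_tH^4}+\|W_{\neq}\|_{L^4_tH^5}^2\lesssim\nu^{-\frac12}\eps^2 .
\]
Here we wrote $f$ in terms of $\nabla\cdot(U_{\neq}\otimes W_{\neq})_0$. Since $\|t^{-1/3}\e^{-\nu t}\|_{L^2_t}\lesssim\nu^{-1/6}$, Duhamel's formula for \eqref{eq:ZV} and \eqref{eq:lindisp} give \eqref{eq:disp}. The proof of Theorem \ref{thm:main} is complete.\qed

\end{document}
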